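# An elementary proof of Weng's poset formulas for Donaldson–Thomas F-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng expressed the Donaldson–Thomas F-polynomials of acyclic quivers, of admissible arcs on surfaces and of triples of flags as sums over order ideals. He also described their behaviour under full subquivers and triangular extensions. We give a short proof of the whole theorem. A degree count replaces scattering diagrams and the topological description of the Donaldson–Thomas transformation. For triples of flags, the exchange relations along one mutation sequence are instances of Dodgson condensation.

## 1. The theorem and earlier proofs

Quivers have no loops or 2-cycles, and $\epsilon_{ij}=\#(i\to j)-\#(j\to i)$. If $Q$ has a reddening sequence, $F_i^Q$ denotes its Donaldson–Thomas (DT) F-polynomial at $i$, as recalled in §2. For a full subquiver $S$, the notation $G|_S$ means that we set $X_j=0$ for all $j\notin S$.

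For a finite poset $P$ whose elements $z$ are labelled by vertices $\lambda(z)$, put
$$Z(P)=\sum_{I\text{ order ideal of }P}\ \prod_{z\in I}X_{\lambda(z)}.$$
A poset is *pointed* if it has a least element.

**Surfaces.** Let $T$ be an ideal triangulation of an oriented marked surface, possibly with self-folded triangles. Its quiver $Q_T$ has a vertex for each arc and a counterclockwise 3-cycle in each triangle that is not self-folded. Boundary segments are omitted, the inner arc of a self-folded triangle gets copies of the arrows of its enclosing loop, and 2-cycles are cancelled.

An arc $a$ with endpoints $p\ne q$ is *admissible* if:

- no other arc or boundary segment joins $p$ to $q$;
- no arc or boundary segment is a loop at $p$ or $q$;
- each of $p,q$ that is a puncture meets at least three arcs.

Let $b_1,\dots,b_m$ be the arcs following $a$ counterclockwise around $p$, until we return to $a$ or reach the boundary. Define $c_1,\dots,c_n$ likewise at $q$. The poset $P_a$ consists of the chains $a<b_1<\dots<b_m$ and $a<c_1<\dots<c_n$, modified as follows.

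- If both endpoints are on the boundary, change nothing.
- If only $q$ is a puncture, add the relation $b_1<c_n$ when $m\ge1$, and delete $c_n$ when $m=0$.
- If both are punctures, add $b_1<c_n$, $c_1<b_m$, and a new greatest element labelled $a$.

**Triples of flags.** The quiver $Q_N$ has vertices $(u,v)$ with $u,v\ge1$ and $u+v<N$. Arrows go from $(u,v)$ to $(u-1,v)$, $(u,v+1)$ and $(u+1,v-1)$, whenever these are vertices. Weng's vertex $(a,b,c)$ is our $(a+1,b+1)$. Let $P_{r,s,t}$ be the product of chains
$$\{(i,j,k):0\le i<r,\ 0\le j<s,\ 0\le k<t\},\qquad \lambda(i,j,k)=(r-i+j,\ t+i-k).$$

**Theorem** (Weng [W, Theorem 1.1]).

**(a) Full subquivers.** If $Q$ has a reddening sequence and $S\ni i$ is a full subquiver, then $F_i^S=F_i^Q|_S$. Thus a poset for $F_i^Q$ gives one for $F_i^S$: delete the elements labelled outside $S$ and everything above them.

**(b) Triangular extensions.** Suppose the vertices of $Q$ are partitioned into full subquivers $Q',Q''$ that have reddening sequences, with no arrows from $Q''$ to $Q'$. Then $F_i^Q=F_i^{Q'}$ for $i\in Q'$. For $i\in Q''$, one obtains $F_i^Q$ from $F_i^{Q''}$ by substituting
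$$X_j\mapsto X_j\prod_{k\in Q'}(F_k^{Q'})^{\epsilon_{kj}}.\tag{1}$$
If the polynomials of $Q'$ and $Q''$ are given by pointed posets $P_k$, this attaches $\epsilon_{kj}$ copies of $P_k$, for every $k\in Q'$, above each element of $P_i$ labelled $j$.

**(c) Acyclic quivers.** If $Q$ is acyclic, then $F_i^Q=Z(P)$, where $P$ is the tree of paths ending at $i$, ordered by extension and labelled by their starting vertices.

**(d) Surfaces.** If $a$ is admissible, then $F_a^{Q_T}=Z(P_a)$.

**(e) Triples of flags.** If $r,s,t\ge1$ and $r+s+t=N$, then $F_{(r,t)}^{Q_N}=Z(P_{r,s,t})$.

The left sides in (a) and (d) are defined because reddening sequences pass to full subquivers [Mu] and exist for all surfaces other than once-punctured closed ones [Mi]. We use nothing about the form of those sequences.

### Earlier proofs

Weng proves (a) by degenerating scattering diagrams, and (b) and (c) using a theorem of Cao and Li [CL]. His proof of (d) uses tagged triangulations, Goncharov and Shen's description of DT [GS], and a formula for changing the initial seed. For (e) he uses his description of DT on double Bruhat cells, boundary measurements, lozenge tilings and two further inductions.

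The simplest earlier proof of (e) that I know is by Bakshi and Keller [BK]. They use Nagao's theorem to identify $F_i$ with the F-polynomial of an injective module over a Jacobian algebra, and then determine its graded submodules. They treat rectangular quivers and reach $Q_N$ through Weng's part (a).

Pilaud, Reading and Schroll [PRS] prove poset formulas for all tagged arcs using hyperbolic geometry. Combined with [GS], these give another route to (d).

### What is new

The contribution is a proof of all five parts that needs no geometric or categorical model of DT.

- Parts (a)–(d) rest on two short lemmas. The main new step is the degree count in Lemma 2. The general inputs are the separation formula and sign coherence. Sign coherence is deep, but it already underlies the notion of a reddening sequence.
- Part (e) is a direct computation using only the mutation rules and two classical facts about determinants. The computation does not even need sign coherence.

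Several ingredients are borrowed. Making a frozen vertex a source is the "optimized seed" device of [GHKK, §9], which [LL] relates to F-polynomials through Jacobian algebras. The flips and six mutations in §4 are Weng's, and our boundary reduction is a variant of his collar. Height functions and lattice paths are standard for the octahedron recurrence [S, V], and Kuo [K] applied condensation to boxed plane partitions.

## 2. Conventions

A *seed* is a quiver with algebraically independent variables $X_j$ at its vertices. Mutation at $k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels 2-cycles. It inverts $X_k$, and multiplies $X_j$ by
$$1+X_k\ \text{ for each arrow }k\to j,\qquad \frac{X_k}{1+X_k}\ \text{ for each arrow }j\to k.$$

To *frame* a quiver, add a vertex $i^*$ and an arrow $i\to i^*$ for each $i$. The new vertices are never mutated. Write $\epsilon'$ and $X'$ for the data after a mutation sequence. The *c-vector* of $j$ is $\mathbf c_j=(\epsilon'_{ji^*})_i$. The *F-polynomials* $f_j$ start at $1$, and mutation at $k$ changes only $f_k$, by
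$$f_k^{\rm new}f_k=X^{[-\mathbf c_k]_+}\prod_{j\to k}f_j+X^{[\mathbf c_k]_+}\prod_{k\to j}f_j.\tag{2}$$
Here $[\,\cdot\,]_+$ is the entrywise positive part. We use two standard facts.

**(F1) Separation** [FZ, §3, Proposition 3.13]. The $f_j$ are polynomials, and $X'_j=X^{\mathbf c_j}\prod_k f_k^{\epsilon'_{jk}}$.

**(F2) Sign coherence** [DWZ, Theorem 1.7; FZ, Proposition 5.6]. Each $\mathbf c_j$ is $\ge0$ or $\le0$, and each $f_j$ has constant term $1$.

A sequence is *reddening* if its final c-vectors are the negative basis vectors $-e_i$ in some order. This is equivalent to their all being $\le0$ [BDP, Proposition 2.10]. We then rename the final vertices so that $\mathbf c_i=-e_i$. By definition, $F_i^Q$ is the final $f_i$. Its independence of the sequence is well known, and also follows from the two lemmas below.

## 3. Two lemmas, and parts (a)–(c)

**Lemma 1.** Let $S$ be a full subquiver of $R$ that no arrow enters from outside. Apply a reddening sequence of $S$ to $R$. This reverses the arrows between $S$ and its complement, preserves the arrows within the complement, and replaces each $X_j$ with $j\notin S$ by
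$$X_j\prod_{i\in S}(F_i^S)^{\epsilon_{ij}}.$$

*Proof.* Let $\mathbf c_k$ be the c-vectors computed in $S$. We claim that at every step
$$\epsilon'_{kj}=\sum_{i\in S}\mathbf c_{ki}\,\epsilon_{ij}\qquad(k\in S,\ j\notin S).$$
This holds initially. Suppose it holds before a mutation at $k$. Since $\epsilon_{ij}\ge0$, (F2) shows that the $k$-th rows of the matrices $(\epsilon'_{lj})_{l\in S,\,j\notin S}$ and $(\mathbf c_{li})$ have a common weak sign $\eta=\pm1$. The mutation therefore acts on both matrices in the same way: it adds $[\eta\epsilon'_{lk}]_+$ times row $k$ to each other row $l$, and negates row $k$. This proves the claim.

The common sign also means that no path $j\to k\to j'$ joins two outside vertices, so the arrows among these never change. At the end, the claim reads $\epsilon'_{kj}=-\epsilon_{kj}$.

Now apply the same argument to the framing of $R$. Each $j\notin S$ keeps its c-vector $e_j$, and the c-vectors of vertices in $S$ are those computed in $S$, padded with zeros. Since $f_j=1$ for $j\notin S$, recursion (2) gives the same polynomials in $R$ as in $S$. The last assertion follows from (F1). ∎

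Let $Q[i]$ be $Q$ with one more vertex $\infty$ and one more arrow $i\to\infty$. We never mutate at $\infty$, so its variable always has the form $X_\infty G$, with $G$ a rational function of the variables of $Q$.

Suppose that in some seed no arrow enters $\infty$, and that $G(0)=1$. We then call $G$ a **source polynomial** of $(Q,i)$. By Lemma 1 applied to $Q\subset Q[i]$, a reddening sequence of $Q$ produces the source polynomial $F_i^Q$.

**Lemma 2.** Let $G$ be a source polynomial of $(Q,i)$. Then $G$ is a polynomial, and $G|_S=F_i^S$ for every full subquiver $S\ni i$ that has a reddening sequence.

Here $S=Q$ is allowed, and $Q$ itself need not have a reddening sequence.

*Proof.* First, $X_\infty G$ is a polynomial in the variables of *every* seed reached without mutating at $\infty$. To see this, take that seed as the initial one, and apply (F1) to the seed defining $G$. The exponents $\epsilon'_{\infty k}$ are nonnegative because $\infty$ is a source. The vector $\mathbf c_\infty$ has $\infty$-entry $1$, because $\infty$ is never mutated, so it is nonnegative by (F2).

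In particular $G$ is a polynomial. Also $X_\infty G=H(Y)$ for a polynomial $H$, where $Y$ denotes the variables after a reddening sequence of $S$.

Put $K=\mathbb Q(X_j:j\in S)$. The mutation rule gives $Y_j\in K$ for $j\in S$, and $Y_j\in X_jK$ for $j\notin S$. Lemma 1, applied to $S\subset S[i]$, gives $Y_\infty=X_\infty F_i^S$. View both sides of $X_\infty G=H(Y)$ as polynomials over $K$ in the remaining variables, and compare the coefficients of the monomial $X_\infty$. We get
$$G|_S=F_i^S\cdot h(Y_j:j\in S)$$
for some polynomial $h$ with rational coefficients.

Since $G(0)=F_i^S(0)=1$, the function $h(Y)$ is a power series in $X$ with constant term $1$. On the other hand, (F1) and (F2) give
$$Y_j=X_j^{-1}(1+\text{terms of positive degree})\qquad(j\in S).$$
If $h$ had degree $d>0$, its top homogeneous part would give $h(Y)$ a nonzero component of degree $-d$. Hence $h$ is constant, and $h=1$. ∎

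**Proof of (a).** Apply Lemma 2 to $G=F_i^Q$. In $Z(P)|_S$, the surviving ideals are those with no element labelled outside $S$. These are exactly the ideals of the truncated poset. ∎

**Proof of (b).** Apply a reddening sequence of $Q'$ and then one of $Q''$, either to the framing of $Q$ or to $Q[i]$. Lemma 1 applies to the first step. That step preserves the quiver $Q''$, changes its variables by (1), and leaves no arrow entering it. So Lemma 1 applies to the second step too.

In the framed quiver, the two steps reverse all the arrows $k\to k^*$ and leave no other arrows at the $k^*$. Thus the concatenation is reddening. In $Q[i]$, they multiply $X_\infty$ by $F_i^{Q'}$ if $i\in Q'$, and by $F_i^{Q''}$ evaluated at (1) if $i\in Q''$. By Lemma 1 for $Q\subset Q[i]$, this factor is $F_i^Q$.

Finally, attach a copy of $P_k$ above an element $z$. An ideal without $z$ misses the copy, and an ideal containing $z$ meets it in an arbitrary ideal. So the attachment multiplies the weight of $z$ by $Z(P_k)$, as (1) requires. ∎

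**Proof of (c).** A single vertex has $F_i=1+X_i$. In general, choose a sink $i$ and apply (b) with $Q''=\{i\}$. For $j\ne i$, adding $i$ changes neither $F_j$ nor the tree of paths ending at $j$. At $i$ we get $F_i=1+X_i\prod_{j\to i}F_j$. This is also the recursion for the ideals of the tree, so induction finishes the proof. ∎

## 4. Surfaces: part (d)

### Both endpoints are punctures

By Lemma 2, it suffices to show that $Z(P_a)$ is a source polynomial of $(Q_T,a)$. Put
$$x=X_a,\qquad \beta=\sum_{k=1}^{m-1}X_{b_1}\cdots X_{b_k},\qquad B=X_{b_1}\cdots X_{b_m},$$
and define $\gamma,C$ in the same way from the $c_k$. Sorting the ideals by which chains they contain entirely gives
$$Z(P_a)=1+x\big[(1+\beta)(1+\gamma)+B\gamma+\beta C+(1+x)BC\big].\tag{3}$$

By admissibility, the arcs $a,b_k,c_k$ are distinct, and no triangle at $p$ or $q$ is self-folded. The triangles at $p$ or $q$ give the 3-cycles
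$$a\to c_n\to b_1\to a,\qquad a\to b_m\to c_1\to a,$$
$$b_{k+1}\to b_k\to d_k\to b_{k+1},\qquad c_{k+1}\to c_k\to d'_k\to c_{k+1}.$$
These contain all arrows of $Q_T$ at $a,b_k,c_k$. The third sides $d_k,d'_k$ meet neither $p$ nor $q$. Each stands for zero, one or two quiver vertices, and they may coincide. None of this affects the computations below, in which arrows are counted with multiplicity.

**Reduction to $m=n=2$.** Suppose $m\ge3$, and flip $b_2$. Flipping an arc mutates the quiver at that arc [FST, Proposition 4.8]. The new arc meets neither $p$ nor $q$, so $a$ stays admissible, with list $b_1,b_3,\dots,b_m$ at $p$.

The mutation does not affect $\infty$. Among the variables of the remaining arcs at $p$ and $q$, it changes only
$$X_{b_1}\mapsto X_{b_1}(1+X_{b_2}),\qquad X_{b_3}\mapsto \frac{X_{b_2}X_{b_3}}{1+X_{b_2}}.$$
Thus the shorter list in the new variables has the same $\beta$ and $B$, and (3) is unchanged. By induction and symmetry, we may assume $m=n=2$.

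**The case $m=n=2$.** Mutate $Q_T[a]$ at $a,b_1,c_1,b_2,c_2,a$, in this order. After the first mutation, the vertices $b_1,c_1,b_2,c_2$ are pairwise nonadjacent. Their variables are respectively
$$u=\frac{x\beta}{1+x},\qquad v=\frac{x\gamma}{1+x},\qquad \frac{xB}{u},\qquad \frac{xC}{v}.$$
The first five mutations give the following.

| After mutating | Arrows at $a$ | Arrows at $\infty$ | Variable at $a$ |
|---|---|---|---|
| $a$ | $b_2,c_2,\infty\to a\to b_1,c_1$ | $b_1,c_1\to\infty\to a$ | $1/x$ |
| $b_1,c_1$ | $b_1,c_1,b_2,c_2\to a\to\infty,d_1,d'_1$ | $a\to\infty\to b_1,c_1$ | $\dfrac{uv}{x(1+u)(1+v)}$ |
| $b_2,c_2$ | $b_1,c_1\to a\to b_2,c_2,\infty$ | $a\to\infty\to b_1,c_1$ | $w=\dfrac{(u+xB)(v+xC)}{x(1+u)(1+v)}$ |

The last mutation cancels the arrows $\infty\to b_1,c_1$ and leaves only $\infty\to a$ at $\infty$. So $\infty$ is a source. Its variable has been multiplied by
$$(1+x)(1+u)(1+v)(1+w)=(1+x)\Big[(1+u)(1+v)+\frac{(u+xB)(v+xC)}{x}\Big].$$
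Expanding with $(1+x)u=x\beta$ and $(1+x)v=x\gamma$ gives (3).

### Endpoints on the boundary

To each boundary component containing $p$ or $q$, glue a once-punctured disc triangulated by radii. We obtain a triangulation $\widehat T$ in which $a$ is an admissible arc between two punctures. No new triangle has an arc of $T$ as a side, so $Q_T$ is a full subquiver of $Q_{\widehat T}$. By the previous case and Lemma 2, $F_a^{Q_T}$ is given by the poset for $\widehat T$, with the new arcs and everything above them deleted.

If $p$ was on the boundary, the first new arc in its chain is the former boundary segment that follows $a,b_1,\dots,b_m$. Deleting it removes the rest of that chain and the greatest element. It also removes the last arc of the other chain exactly when $m=0$. The same holds at $q$. What remains is $P_a$. ∎

## 5. Triples of flags: part (e)

Write $Z_{r,s,t}=Z(P_{r,s,t})$, which is $1$ if an index is $0$. We show that for $r\ge0$ and $s,t\ge1$,
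$$Z_{r+1,s,t}\,Z_{r,s,t}=Z_{r+1,s-1,t}\,Z_{r,s+1,t}+X_{r+1,t}\cdots X_{r+s,t}\;Z_{r+1,s,t-1}\,Z_{r,s,t+1}.\tag{4}$$
We then show that (4) is recursion (2) along a reddening sequence.

### Identity (4) is Dodgson condensation

Take indeterminates $y_{d,v}$ for $1\le v\le d$, and put $X_{u,v}=y_{u+v,v+1}/y_{u+v,v}$. These ratios are algebraically independent.

Consider lattice paths in the wedge $1\le v\le d$. An east step $(d,v)\to(d+1,v)$ has weight $y_{d,v}$, and a south step has weight $1$. Let $M_{p,q}$ be the total weight of the paths from $(p,p)$ to $(q,1)$, and put
$$D_{r,s,t}=\det\,(M_{r+l,\;r+s+l'})_{1\le l,l'\le t}.$$
By planarity, disjoint paths must join these starting points and endpoints in order. The Lindström–Gessel–Viennot lemma [GV] therefore says that $D_{r,s,t}$ is the total weight of the families of $t$ vertex-disjoint paths, the $l$-th going from $(r+l,r+l)$ to $(r+s+l,1)$.

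For $0\le j<s$, let $l+\pi_{j,l}$ be the height at which the $l$-th path leaves column $r+l+j$. The paths are disjoint exactly when these heights increase strictly with $l$. So the families correspond to arrays $0\le\pi_{j,l}\le r$ that decrease weakly in $j$ and increase weakly in $l$. These arrays correspond in turn to the ideals $\{(i,j,t-l):i<\pi_{j,l}\}$ of $P_{r,s,t}$.

The element $(i,j,t-l)$ has weight $y_{r+l+j,\,l+i+1}/y_{r+l+j,\,l+i}$, so the product over $i<\pi_{j,l}$ telescopes. Hence
$$D_{r,s,t}=Z_{r,s,t}\prod_{l=1}^t\rho_{r,s,l},\qquad\text{where }\ \rho_{r,s,l}=\prod_{j=0}^{s-1}y_{r+l+j,\,l}.\tag{5}$$

Dodgson condensation (the Desnanot–Jacobi identity), applied to the matrix defining $D_{r,s,t+1}$, reads
$$D_{r+1,s,t}\,D_{r,s,t}=D_{r+1,s-1,t}\,D_{r,s+1,t}+D_{r+1,s,t-1}\,D_{r,s,t+1}.$$
Substituting (5) gives (4), because
$$\rho_{r+1,s,l}\,\rho_{r,s,l}=\rho_{r+1,s-1,l}\,\rho_{r,s+1,l},\qquad \frac{\rho_{r,s,t+1}}{\rho_{r+1,s,t}}=X_{r+1,t}\cdots X_{r+s,t}.$$

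### The mutation sequence

Mutate $Q_N$ in rounds $r=0,1,\dots,N-3$. In round $r$, mutate once at each $(s,t)$ with $r+s+t<N$, in order of increasing $s+t$.

**The quivers.** Let $h$ be an integer function on the quadrant $u,v\ge1$ that changes by $\pm1$ along each grid edge. Define a quiver $\Gamma(h)$ by directing horizontal edges downhill and vertical edges uphill. In each unit square with three different heights, also join the two corners of middle height, in the direction that makes two oriented triangles. Then $Q_N$ is a full subquiver of $\Gamma(u+v)$.

Let $k$ be a local minimum of $h$. It meets no diagonal, so its arrows come from its horizontal neighbours and go to its vertical neighbours. Mutation at $k$ reverses these arrows. In each unit square at $k$, it also adds an arrow from the horizontal neighbour to the vertical one. This cancels the diagonal if the fourth corner has height $h(k)+2$, and creates the required diagonal if it has height $h(k)$. Thus mutation at $k$ simply raises $h(k)$ by $2$.

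When round $r$ reaches $(s,t)$, its left and lower neighbours have been mutated $r+1$ times. The vertex itself and its right and upper neighbours have been mutated $r$ times. So, inductively, it is a local minimum, and its arrows are
$$(s\pm1,t)\ \to\ (s,t)\ \to\ (s,t\pm1),\tag{6}$$
with vertices outside $Q_N$ omitted.

**The c-vectors.** If $\mathbf c_k\ge0$, mutation at $k$ adds $\mathbf c_k$ to $\mathbf c_j$ for each arrow $j\to k$, and negates $\mathbf c_k$. By (6), this affects only the row of $k$.

Fix a row $t$, of length $\ell=N-1-t$, and put $\sigma_j=e_{(1,t)}+\dots+e_{(j,t)}$, with $\sigma_0=0$. Initially the c-vectors of the row are the consecutive differences of the list $(\sigma_0,\dots,\sigma_\ell)$. Mutating at a nonnegative difference swaps the two entries that form it. By induction, the list before round $r\le\ell$ is
$$(\sigma_r,\sigma_{r+1},\dots,\sigma_\ell,\ \sigma_{r-1},\dots,\sigma_0),$$
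and that round moves $\sigma_r$ past $\sigma_{r+1},\dots,\sigma_\ell$. In particular, round $r$ mutates $(s,t)$ when its c-vector is
$$\sigma_{r+s}-\sigma_r=e_{(r+1,t)}+\dots+e_{(r+s,t)}\ \ge0.\tag{7}$$
At the end the list is reversed, so $(s,t)$ has c-vector $-e_{(N-s-t,\,t)}$. The sequence is therefore reddening.

**The F-polynomials.** By (6) and (7), recursion (2) at $(s,t)$ in round $r$ is exactly (4). An omitted neighbour corresponds to a factor with an index $0$, which equals $1$. By induction along the sequence, the F-polynomial at $(s,t)$ after $r$ mutations there is $Z_{r,s,t}$.

In total, $(s,t)$ is mutated $r=N-s-t$ times, and its final c-vector is $-e_{(r,t)}$. Hence $F_{(r,t)}^{Q_N}=Z_{r,s,t}$. This proves (e) and completes the proof of the theorem. ∎
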